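\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\An}{\mathbb{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem*{mainthm}{Main theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Global rigidity of rotating patches]{Sharp global rigidity for doubly-connected rotating patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hmidi and Mateu proved that for $m\ge3$ no $m$-fold rotating patch of the Euler equations bifurcates from the annulus $\{b_m<|z|<1\}$ at its double eigenvalue. We show that $b_m$ is a threshold for solutions of arbitrary amplitude. The annulus $\{b<|z|<1\}$ contains a doubly-connected rotating patch with $m$ symmetric lobes and angular velocity $\Omega$ if and only if $b<b_m$ and $\Omega$ lies strictly between the two eigenvalues $\Omega_m^\pm(b)$. For $b$ close to $b_m$ we find all such patches: those with extreme radii $b$ and $1$ form a single analytic arc, parametrized by $\Omega$. The proof rests on two exact moment identities and on a positivity property of the Cauchy kernel.
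\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The vorticity $\omega$ of a planar ideal incompressible fluid obeys
\begin{equation}\label{euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
A bounded domain $D\subset\CC$ is called a rotating patch, or V-state, with angular velocity $\Omega$ if the characteristic function of $e^{i\Omega t}D$ solves \eqref{euler}. The classical examples are discs, annuli and Kirchhoff's ellipses. Simply-connected V-states with $m$-fold symmetry were computed by Deem and Zabusky \cite{DZ} and obtained by bifurcation from the disc in \cite{B,HMV}. The branches were continued globally by Hassainia, Masmoudi and Wheeler \cite{HMW}, and V-states with corners were recently constructed in \cite{HTZ}. On the side of rigidity, a V-state with $\Omega\notin\,]0,\frac12[$ is radial \cite{GPSY}. Further restrictions in the simply-connected case are due to Park \cite{P} and Huang \cite{Hu}. We refer to \cite{H} for a recent account.

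Our subject is the doubly-connected case. Set $\An_b\triangleq\{b<|z|<1\}$ and
$$
\Omega_m^\pm(b)\triangleq\frac{1-b^2}{4}\pm\frac{\sqrt{\Delta_m(b)}}{2m},\qquad
\Delta_m(b)\triangleq\Big(\frac{m(1-b^2)}2-1\Big)^2-b^{2m}.
$$
For $m\ge3$ let $b_m$ be the root in $]0,1[$ of
$$
m(1-b^2)=2+2b^m .
$$
De la Hoz, Hmidi, Mateu and Verdera \cite{DHMV} showed that for $b<b_m$ a curve of $m$-fold V-states bifurcates from $\An_b$ at each of the velocities $\Omega_m^\pm(b)$. Hmidi and Mateu \cite{HM} then treated the degenerate case $\Delta_m=0$. They proved that two-fold V-states bifurcate from $\An_b$ when $b\notin\{b_{2n},\,n\ge2\}$, and that for $m\geq3$ no $m$-fold V-state bifurcates from $\An_{b_m}$ at the double eigenvalue. Wang, Xu and Zhou \cite{WXZ} extended the first statement to $b_4,b_6,b_8$. Hmidi and Renault \cite{HR} complemented the second one by showing that the two curves join into a small loop when $b$ is slightly below $b_m$.

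These theorems concern a small neighborhood of an annulus and of an eigenvalue. They leave open whether $b_m$ and $\Omega_m^\pm$ have any meaning for V-states of finite amplitude, and whether there are solutions besides the loops. We answer both questions in the following class, which is the one in which the bifurcating branches lie.

\begin{definition}\label{def}
Let $D=D_1\setminus\overline{D_2}$, where $0\in D_2\Subset D_1$ are Jordan domains with rectifiable boundaries, and let $m\ge2$. We say that $D$ is \emph{$m$-lobed} if it is not radial and if, after a rotation, for every $r>0$ the function $\theta\mapsto\chi_D(re^{i\theta})$ is even, $\frac{2\pi}m$-periodic and nondecreasing on $[0,\frac\pi m]$. We set
$$
b(D)\triangleq\frac{\min_{\overline D}|z|}{\max_{\overline D}|z|}\cdot
$$
\end{definition}

In other words, $D$ is invariant under the $m$-fold version of circular symmetrization \cite{PS}. If the boundaries are polar graphs, this means that from a neck to the middle of a lobe the outer radius increases and the inner one decreases. Corners and overhanging boundaries are allowed.

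\begin{mainthm}
The following statements hold.
\begin{enumerate}
\item Let $D$ be an $m$-lobed V-state with angular velocity $\Omega\in\RR$, and let $b=b(D)$. Then
$$
m\ge3,\qquad b<b_m\qquad\text{and}\qquad \Omega_m^-(b)<\Omega<\Omega_m^+(b).
$$
\item These bounds are optimal. For $m\ge3$, $b\in]0,1[$ and $\Omega\in\RR$, the annulus $\An_b$ contains an $m$-lobed V-state with angular velocity $\Omega$ if and only if $b<b_m$ and $\Omega_m^-(b)<\Omega<\Omega_m^+(b)$.
\item For $m\ge3$ there is $\delta>0$ with the following property. For every $b\in]b_m-\delta,b_m[$ and $\Omega\in]\Omega_m^-(b),\Omega_m^+(b)[$ there is, up to rotation and dilation, exactly one $m$-lobed V-state $D$ with $b(D)=b$ and angular velocity $\Omega$. It depends analytically on $(\Omega,b)$ and tends to $\An_b$ as $\Omega\to\Omega_m^\pm(b)$.
\end{enumerate}
\end{mainthm}

\begin{remark}
No smallness is assumed, and $D$ need not belong to a branch issued from an annulus. In the regimes studied in \cite{DHMV,HM,HR} for $m\geq3$, every nonradial $m$-fold V-state is automatically $m$-lobed (Proposition \ref{local}). The property then persists along the branches as long as the boundaries are disjoint $C^2$ polar graphs and no annulus is met (Proposition \ref{persist}). It cannot be replaced by $m$-fold symmetry alone: $km$-lobed V-states are $m$-fold, and by (2) they fit in arbitrarily thin annuli when $k$ is large. The two-fold V-states of \cite{HM,WXZ} are not $2$-lobed, because the crests of their two boundaries are aligned.
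\end{remark}

\begin{remark}
In \cite{HM} the parameter $b$ is the ratio $\gamma(D)$ of the logarithmic capacities of $\overline{D_2}$ and $\overline{D_1}$. It equals $b(D)$ for annuli, and $\gamma(D)\ge b(D)$ in general. Thus (1) is a global counterpart of the non-bifurcation theorem of \cite{HM}, but does not by itself imply it. The two combine to give Corollary \ref{cor} below. We do not know whether (1) holds at all amplitudes with $\gamma(D)$, or with $(|D_2|/|D_1|)^{1/2}$, in place of $b(D)$. For the latter ratio we prove a global bound with a larger threshold in Proposition \ref{area}.
\end{remark}

\begin{corollary}\label{cor}
For $m\ge3$ there is $\delta>0$ such that every $m$-lobed V-state contained in $\An_{b_m-\delta}$, whatever its angular velocity, satisfies $\gamma(D)<b_m$.
\end{corollary}

Let us describe the proof. With
\begin{equation}\label{pq}
p\triangleq2m\Omega-1,\qquad q\triangleq m(1-b^2)-2m\Omega-1,
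\end{equation}
the eigenvalues $\Omega_m^\pm(b)$ are the roots of $pq=b^{2m}$. We show that for nonlinear solutions this dispersion relation becomes the inequality $pq>b^{2m}$. To do so we write that the moments $\int_{D_j}z^m$ are stationary in the rotating frame. Since the Euler equations are quadratic, this gives two exact identities, quadratic in characteristic functions. When these functions are subtracted from that of the circumscribed disc, every quadratic term has a sign. The terms that we discard control the distance from $D$ to an annulus, and this reduces (3) to a local problem. We solve the latter by taking the inner radius as the bifurcation parameter, for which transversality holds even at $b_m$.

Section \ref{S2} collects preliminaries. The dispersion inequality is proved in Section \ref{S3} and the local analysis is carried out in Section \ref{S4}. The proofs of the Main theorem and of Corollary \ref{cor} are completed in Section \ref{S5}.

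\medskip
\noindent{\bf Notation.} We write $B_r\triangleq\{|z|<r\}$ and $\DD\triangleq B_1$. The measure $\sigma$ is the Lebesgue measure divided by $\pi$, so that $\sigma(B_r)=r^2$.

\section{Preliminaries and background}\label{S2}

\subsection{Boundary equations}
The stream function in the rotating frame is the $C^1$ function
$$
\Psi(z)\triangleq\frac12\int_D\log|z-w|\,d\sigma(w)-\frac\Omega2|z|^2 .
$$
We use the standard formulation: $D$ is a V-state when $\Psi$ is constant on each of $\partial D_1$ and $\partial D_2$. Suppose that $D$ is invariant under the rotation of angle $2\pi/m$. From
\begin{equation}\label{avg}
\frac1m\sum_{k=1}^{m}\frac1{z-e^{2\pi ik/m}w}=\frac{z^{m-1}}{z^m-w^m}
\end{equation}
we get
\begin{equation}\label{dPsi}
4\partial_z\Psi(z)=\int_D\frac{z^{m-1}}{z^m-w^m}\,d\sigma(w)-2\Omega\overline z .
\end{equation}
For the annulus $\An_c$ the stream function $\Psi_0$ is radial, and its radial derivative satisfies
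\begin{equation}\label{Psi0}
\Psi_0'(1)=\frac{1-c^2}2-\Omega,\qquad \Psi_0'(c)=-\Omega c .
\end{equation}

\subsection{Geometry of lobed domains}\label{geom}
We call a measurable set $A$ \emph{centered} if for every $r>0$ its trace on $\{|z|=r\}$ is, up to finitely many points, the set $\{re^{i\theta}:\cos m\theta>\cos\alpha_A(r)\}$, with $\alpha_A(r)\in[0,\pi]$. We associate with it the nonnegative measure
$$
d\mu_A(r)\triangleq\frac{\sin\alpha_A(r)}{\pi r^m}\,2r\,dr,\qquad\text{so that}\qquad
\int_A g(|z|)z^{-m}d\sigma=\int g\,d\mu_A .
$$

Let $D$ be $m$-lobed and rotated as in Definition \ref{def}. Dilations do not change the angular velocity of a V-state, so we assume $\max_{\overline D}|z|=1$. We then say that $D$ is \emph{normalized}, and we put
$$
b\triangleq b(D),\qquad H\triangleq\overline{D_2},\qquad E\triangleq\CC\setminus D_1,\qquad K\triangleq E\cap\DD .
$$
On a circle $\{|z|=r\}$, the complement of $D$ is empty or consists of one closed arc and its rotations by multiples of $2\pi/m$. The components $H$ and $E$ of $\CC\setminus D$ are both invariant under these rotations, so the circle meets at most one of them. It follows that $H$, $E$ and $K$ are centered. Since $H$ and $E$ are closed and connected, there is also $s$ with
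\begin{equation}\label{sep}
B_b\subset H\subset B_s\subset D_1 .
\end{equation}
We shall use the three moments
$$
M\triangleq\int_Hz^md\sigma=\int r^{2m}d\mu_H,\qquad
N\triangleq\int_Kz^md\sigma=\int r^{2m}d\mu_K,\qquad
L\triangleq\int d\mu_K .
$$
They are nonnegative, and $N<L$ if $N>0$. Moreover
\begin{equation}\label{nontriv}
M+N>0 .
\end{equation}
Indeed, $|z|$ is not constant on one of the curves $\partial D_j$. A circle whose radius lies strictly between the extreme values of $|z|$ on that curve meets both its interior and its exterior. Hence $\alpha_H$ or $\alpha_K$ takes values in $]0,\pi[$ on an interval.

\subsection{The dispersion relation}
Let $m\geq3$ and $\Omega\in I_m\triangleq\,]\frac1{2m},\frac{m-1}{2m}[$, that is, $0<p<m-2$. The function
$$
b\mapsto pq-b^{2m}=p(m-2-p-mb^2)-b^{2m}
$$
is decreasing on $[0,1]$, positive at $0$ and negative at $1$. We denote its zero by $\beta_m(\Omega)$.

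\begin{lemma}\label{equiv}
For $m\ge2$, $b\in]0,1[$ and $\Omega\in\RR$, the following are equivalent:
\begin{itemize}
\item[(i)] $p>0$ and $pq>b^{2m}$;
\item[(ii)] $m\ge3$, $b<b_m$ and $\Omega_m^-(b)<\Omega<\Omega_m^+(b)$;
\item[(iii)] $m\ge3$, $\Omega\in I_m$ and $b<\beta_m(\Omega)$.
\end{itemize}
Moreover $\beta_m(\Omega_m^\pm(b))=b$ for $m\geq3$ and $0<b\le b_m$.
\end{lemma}

\begin{proof}
We have
$$
p+q=m(1-b^2)-2,\qquad pq-b^{2m}=\Delta_m(b)-4m^2\Big(\Omega-\frac{1-b^2}4\Big)^2 .
$$
Condition (i) is equivalent to the pair $p+q>2b^m$, $pq>b^{2m}$. The first inequality says that $m\ge3$ and $b<b_m$, and the second one then says that $\Omega$ lies between the eigenvalues. Since (i) forces $q>0$, hence $p<m-2$, it is also equivalent to (iii). Finally, for $b\le b_m$ and $\Omega=\Omega_m^\pm(b)$ we have $pq=b^{2m}$ and $p+q>0$, which gives the last claim.
\end{proof}

\section{A nonlinear dispersion inequality}\label{S3}

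For measurable sets $A,B\subset\DD$ we define
$$
J(A,B)\triangleq\int_A\int_B\frac{|z|^{2m-2}}{z^m-w^m}\,d\sigma(w)\,d\sigma(z).
$$
The integral converges absolutely by \eqref{avg}. It is real when $A$ and $B$ are symmetric about the real axis, as all our sets are. This section is built around the following estimate.

\begin{proposition}\label{key}
Let $m\geq2$ and let $D$ be a normalized $m$-lobed V-state. Then $M>0$, $L>N>0$, $p>0$, $J(K,K)\ge0$ and
\begin{equation}\label{main}
q-\frac{b^{2m}}p\ \ge\ \frac{b^{2m}}p\Big(\frac LN-1\Big)+\frac m2\,\sigma(H\setminus B_b)+\frac mL\,J(K,K).
\end{equation}
In particular $pq>b^{2m}$.
\end{proposition}

\subsection{Two moment identities}

\begin{lemma}\label{ident}
With $H'\triangleq\DD\setminus H$, a normalized $m$-lobed V-state satisfies
\begin{align}
(2m\Omega-1)M&=-mJ(H,K)-mJ(H',H'),\label{id2}\\
(m-1-2m\Omega)N&=M+mJ(K,H)+mJ(K,K).\label{id1}
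\end{align}
\end{lemma}

\begin{proof}
Let $c_j$ be the value of $\Psi$ on $\partial D_j$. By Green's formula,
$$
\int_{D_j}\overline z^{\,m-1}\partial_z\Psi\,d\sigma=\int_{D_j}\partial_z\big(\overline z^{\,m-1}(\Psi-c_j)\big)d\sigma=0 .
$$
In view of \eqref{dPsi}, this reads
\begin{equation}\label{mom}
2\Omega\int_{D_j}\overline z^{\,m}d\sigma=J(D_j,D),\qquad j=1,2 .
\end{equation}
The mean of $w\mapsto(z^m-w^m)^{-1}$ on the circle $|w|=\rho$ is $z^{-m}$ if $\rho<|z|$, and $0$ if $\rho>|z|$. Applying this in each of the two variables, we find for $A\subset\DD$
\begin{equation}\label{disc}
J(A,\DD)=\int_A\overline z^{\,m}d\sigma,\qquad J(\DD,A)=-\frac1m\int_A\overline z^{\,m}d\sigma .
\end{equation}
Now $\chi_D=\chi_\DD-\chi_K-\chi_H$ and $\chi_{D_1}=\chi_\DD-\chi_K$. For $j=1$, \eqref{mom} and \eqref{disc} give
$$
-2\Omega N=\frac{N+M}m-N+J(K,K)+J(K,H),
$$
which is \eqref{id1}. For $j=2$ they give
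$$
2\Omega M=M-J(H,K)-J(H,H).
$$
Since $\chi_H=\chi_\DD-\chi_{H'}$ and $\int_{H'}\overline z^{\,m}d\sigma=-M$, we also obtain from \eqref{disc}
$$
J(H,H)=\Big(1-\frac1m\Big)M+J(H',H'),
$$
and \eqref{id2} follows.
\end{proof}

\subsection{Positivity of the Cauchy kernel}
The next lemma is the Marx--Strohh\"acker inequality $\re\,(f(u)/u)>\frac12$ for normalized convex mappings \cite{St}, in the special case of a mapping onto a strip. We include a direct proof.

\begin{lemma}\label{chord}
For $\alpha\in[0,\pi]$ and $|u|<1$,
$$
\re\int_{-\alpha}^\alpha\frac{dx}{e^{ix}-u}\ \ge\ \sin\alpha .
$$
\end{lemma}

\begin{proof}
With $\tau=e^{-ix}$, the integral is that of $i\,d\tau/(1-u\tau)$ along an arc from $e^{i\alpha}$ to $e^{-i\alpha}$. This form is holomorphic near $\overline\DD$, so we may replace the arc by its chord:
$$
\int_{-\alpha}^\alpha\frac{dx}{e^{ix}-u}=\int_{-\sin\alpha}^{\sin\alpha}\frac{dt}{1-u(\cos\alpha-it)}\cdot
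$$
We conclude because $\re\frac1{1-\zeta}>\frac12$ for $|\zeta|<1$.
\end{proof}

Let $A$ be centered and $g\ge0$. We integrate first with respect to $\arg z$ and apply the lemma with $u=w^m/|z|^m$. Provided that the left-hand side converges absolutely, this yields
\begin{equation}\label{pos}
\re\int_A\int_{|w|<|z|}\frac{g(|z|,w)}{z^m-w^m}\,d\sigma(w)\,d\sigma(z)\ \ge\ \frac12\int\!\!\int_{|w|<r}g(r,w)\,d\sigma(w)\,d\mu_A(r).
\end{equation}
If $g$ is radial in $w$, the left-hand side is exactly twice the right-hand side.

To treat $J(A,A)$ we symmetrize the kernel, as is customary for the Biot--Savart law; see for instance \cite{De}. Exchanging $z$ and $w$ in the region $|w|>|z|$ gives
$$
J(A,A)=\int_A\int_{A\cap B_{|z|}}\frac{|z|^{2m-2}-|w|^{2m-2}}{z^m-w^m}\,d\sigma(w)\,d\sigma(z).
$$
Hence, for every centered $A\subset\DD$,
\begin{equation}\label{self}
J(A,A)\ \ge\ \frac12\int\!\!\int_{A\cap B_r}\big(r^{2m-2}-|w|^{2m-2}\big)\,d\sigma(w)\,d\mu_A(r)\ \ge\ 0 .
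\end{equation}

\subsection{Proof of Proposition \ref{key}}
By \eqref{self}, $J(K,K)\ge0$. The set $e^{i\pi/m}H'$ is centered, and rotating both variables by $\pi/m$ changes the sign of the kernel. Therefore $J(H',H')\le0$.

By \eqref{sep}, we have $|w|<|z|$ whenever $w\in H$ and $z\in K$. We split $H$ into $B_b$, where the radial case of \eqref{pos} applies, and $H\setminus B_b$, where we use the inequality. This gives
$$
-J(H,K)=\int_K\int_H\frac{|w|^{2m-2}}{z^m-w^m}\,d\sigma(w)\,d\sigma(z)\ \ge\ L\int_{B_b}|w|^{2m-2}d\sigma=\frac{b^{2m}}mL
$$
and, since $r\le1$ on the support of $\mu_K$,
$$
J(K,H)\ \ge\ \Big(b^2+\frac12\sigma(H\setminus B_b)\Big)\int r^{2m-2}d\mu_K\ \ge\ \Big(b^2+\frac12\sigma(H\setminus B_b)\Big)N .
$$
Inserting these bounds in Lemma \ref{ident}, we obtain
\begin{align}
pM&\ge b^{2m}L,\label{in2}\\
qN&\ge M+\frac m2\,\sigma(H\setminus B_b)\,N+mJ(K,K).\label{in1}
\end{align}
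If $N=0$, then \eqref{in1} gives $M=0$, contrary to \eqref{nontriv}. Thus $L>N>0$, and \eqref{in2} shows that $M>0$ and $p>0$. We divide \eqref{in1} by $N$ and use $M\ge b^{2m}L/p$ and $N<L$. The result is \eqref{main}. \qed

\subsection{The case of near equality}

\begin{lemma}\label{compact}
Let $m\ge3$, $\Omega_0\in I_m$ and $c_0=\beta_m(\Omega_0)$. Let $D^n$ be normalized $m$-lobed V-states with angular velocities $\Omega_n\to\Omega_0$ and with $b(D^n)\to c_0$. Then, for large $n$, the outer and inner boundaries of $D^n$ are polar graphs $r=R_1^n(\theta)$ and $r=R_2^n(\theta)$, and $(R_1^n,R_2^n)\to(1,c_0)$ in $C^1$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{main} tends to $0$, so each of the three terms on the right does too. In particular the probability measures $\nu_n\triangleq\mu_{K_n}/L_n$ on $[0,1]$ satisfy $\int r^{2m}d\nu_n=N_n/L_n\to1$. Thus $\nu_n([r_1,1])\to1$ for each $r_1<1$. For $r_0<r_1<1$, \eqref{self} gives
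$$
\frac{J(K_n,K_n)}{L_n}\ \ge\ \frac12\,\nu_n([r_1,1])\,\big(r_1^{2m-2}-r_0^{2m-2}\big)\,\sigma(K_n\cap B_{r_0}).
$$
Since $r_0<1$ is arbitrary, $\sigma(K_n)\to0$. We also have $\sigma(H_n\setminus B_{b(D^n)})\to0$. Hence $\chi_{D^n}\to\chi_{\An_{c_0}}$ in $L^3$. By H\"older's inequality, $\Psi_n$ converges in $C^1$ on compact sets to the stream function $\Psi_0$ of $(\An_{c_0},\Omega_0)$.

At $(\Omega_0,c_0)$ we have $q>0$, so \eqref{Psi0} gives $\Psi_0'(1)=\frac{q+1}{2m}>0$. Fix $\varepsilon>0$ such that $\Psi_0'>0$ on $[1-\varepsilon,1+\varepsilon]$. The outer boundary of $D^n$ contains a point of modulus $1$, so the constant value of $\Psi_n$ on it tends to $\Psi_0(1)$. For large $n$, by the implicit function theorem, the corresponding level set of $\Psi_n$ in $\{1-\varepsilon\le|z|\le1+\varepsilon\}$ is a polar graph $r=R_1^n(\theta)$, and $R_1^n\to1$ in $C^1$. The outer boundary is connected and meets this graph, so it is contained in it. Being a Jordan curve, it is the whole graph. The inner boundary is treated in the same way, using $\Psi_0'(c_0)<0$.
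\end{proof}

\subsection{A bound on the area of the hole}
The following complement is not used in the proof of the Main theorem.

\begin{proposition}\label{area}
Let $D$ be an $m$-lobed V-state and $a\triangleq(|D_2|/|D_1|)^{1/2}$. Then
$$
m(a^{-2}-1)\ge2+a^m .
$$
\end{proposition}

For large $m$ this gives $a\le1-(h+o(1))/m$, where $h=1+\frac12e^{-h}\approx1.157$. For comparison, $b_m=1-(h_*+o(1))/m$, where $h_*=1+e^{-h_*}\approx1.278$.

\begin{proof}
We normalize $D$. By Proposition \ref{key} and Lemma \ref{equiv}, $m\ge3$. Green's formula then gives $\int_E\overline z^{\,-m-1}\partial_z\Psi\,d\sigma=0$, the boundary term on $|z|=R$ being $O(R^{2-m})$. In \eqref{dPsi} we write $\frac{z^{m-1}}{z^m-w^m}=\frac1z-\frac{z^{-m-1}}{z^{-m}-w^{-m}}$ and obtain
$$
\sigma(D)\int r^{-2}d\mu_K=2\Omega L+J^*(E,D),\qquad
J^*(A,B)\triangleq\int_A\int_B\frac{|z|^{-2m-2}}{z^{-m}-w^{-m}}\,d\sigma(w)\,d\sigma(z).
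$$
Let $G\triangleq D_1\setminus B_s$, with $s$ as in \eqref{sep}. Taking means on circles, we find $J^*(E,B_s)=0$ and $J^*(\CC\setminus B_s,G)=-\frac1m\int_G\overline w^{\,-m}d\sigma=\frac Lm$. Hence
$$
J^*(E,D)=\frac Lm-J^*(G,G)-J^*(E,H).
$$
We now apply Lemma \ref{chord} in the argument of the variable of smaller modulus. Since $e^{i\pi/m}G$ is centered, symmetrization gives $J^*(G,G)\le0$. Since $H$ is centered,
$$
-J^*(E,H)\ge\frac M2\int_E|z|^{-2m-2}d\sigma\ge\frac M{2m}\,\sigma(D_1)^{-m},
$$
where we compared $D_1$ with the disc of the same area. Also $r^2\ge s^2\geq\sigma(H)$ on the support of $\mu_K$. Altogether,
$$
m\,\frac{\sigma(D)}{\sigma(H)}\ \ge\ 2+p+\frac M{2L}\,\sigma(D_1)^{-m}.
$$
Finally, \eqref{id2} and \eqref{pos} give $pM\ge\frac{mL}2\int_H|w|^{2m-2}d\sigma\ge\frac L2\sigma(H)^m$. The arithmetic-geometric mean inequality concludes the proof.
\end{proof}

\section{Bifurcation with respect to the inner radius}\label{S4}

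We now describe the V-states near the curve $b=\beta_m(\Omega)$, including its summit $b_m$. The argument is that of Crandall and Rabinowitz \cite{CR}, with $\Omega$ as a passive parameter. Here $m$-fold means invariant under the rotation of angle $2\pi/m$; no axis of symmetry is assumed.

\begin{proposition}\label{local}
Let $m\ge3$, $\Omega_0\in I_m$ and $c_0=\beta_m(\Omega_0)$. There are a neighborhood $\mathcal V$ of $(\Omega_0,c_0)$ and V-states $D(\Omega,b)$ with angular velocity $\Omega$, defined for $(\Omega,b)\in\mathcal V$ with $b\le\beta_m(\Omega)$, such that:
\begin{enumerate}
\item Their boundaries are polar graphs which depend analytically on $(\Omega,b)$ in $C^2$.
\item If $b=\beta_m(\Omega)$, then $D(\Omega,b)=\An_b$. If $b<\beta_m(\Omega)$, then $D(\Omega,b)$ is $m$-lobed and $b(D(\Omega,b))=b$.
\item Let $D$ be a nonradial $m$-fold V-state bounded by polar graphs $R_1,R_2$. If $(\Omega,R_1,R_2)$ is close enough to $(\Omega_0,1,c_0)$ in $\RR\times C^1\times C^1$, then $D=D(\Omega,b(D))$ up to rotation and dilation.
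\end{enumerate}
\end{proposition}

\subsection{The functional and its linearization}
Let $X^l$ be the space of pairs of real $\frac{2\pi}m$-periodic $C^l$ functions with zero mean. For $l\in\{1,2\}$ and small $h\in X^l$, set
$$
R_1=1+h_1,\qquad R_2=c+h_2,\qquad z_j(\theta)=R_j(\theta)e^{i\theta}.
$$
The domain between these curves is a V-state if and only if $F(\Omega,c,h)=0$, where $F_j\triangleq\partial_\theta[\Psi(z_j(\theta))]$. By the divergence theorem,
$$
F_j=-\Omega R_jR_j'+\sum_{k=1}^2\frac{(-1)^k}{2\pi}\int_{-\pi}^\pi\log|z_j(\theta)-z_k(\theta+\eta)|\,\im\big(\overline{z_j'(\theta)}\,z_k'(\theta+\eta)\big)\,d\eta .
$$
The map $F$ is analytic from a neighborhood of $(\Omega_0,c_0,0)$ in $\RR^2\times X^l$ to $X^{l-1}$. Indeed, the last factor is a polynomial in the radii and their derivatives, and the logarithm is regular for $k\ne j$. For $k=j$ we write
$$
|z_j(\theta)-z_j(\theta+\eta)|^2=4\sin^2\frac\eta2\,\Big[R_j(\theta)R_j(\theta+\eta)+\Big(\frac{h_j(\theta+\eta)-h_j(\theta)}{2\sin(\eta/2)}\Big)^2\Big].
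$$
The difference quotient is bounded from $C^l$ to the Banach algebra $C^{l-1}$, uniformly in $\eta$. So the integrands extend holomorphically to a complex neighborhood independent of $\eta$, on which they are bounded by $C(1+|\log|\eta||)$.

Clearly $F(\Omega,c,0)=0$. The map $F$ commutes with translations in $\theta$, and replacing $h(\theta)$ by $h(-\theta)$ changes $F(\theta)$ into $-F(-\theta)$. With $(r_1,r_2)=(1,c)$, the operator $\mathcal L\triangleq\partial_hF(\Omega,c,0)$ is given by
$$
(\mathcal Lh)_j=\partial_\theta\Big[\Psi_0'(r_j)h_j-\sum_{k=1}^2\frac{(-1)^kr_k}{2\pi}\int_{-\pi}^\pi\log|r_je^{i\theta}-r_ke^{i\eta}|\,h_k(\eta)\,d\eta\Big].
$$
Expanding the logarithm, we recover the matrices of \cite{DHMV,HM}: for $x\in\RR^2$,
$$
\mathcal L(x\cos n\theta)=-\tfrac12\,\mathsf M_nx\,\sin n\theta,\qquad
\mathsf M_n=\begin{pmatrix}q_n&c^{n+1}\\-c^n&-c\,p_n\end{pmatrix},
$$
where $p_n=2n\Omega-1$ and $q_n=n(1-c^2)-2n\Omega-1$. Note that $\det\mathsf M_n=-c\,(p_nq_n-c^{2n})$.

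Take $(\Omega,c)=(\Omega_0,c_0)$. Then $\Psi_0'(r_j)\ne0$, convolution with an integrable function is compact on $C^l$, and $\partial_\theta:X^l\to X^{l-1}$ is an isomorphism. Thus $\mathcal L$ is Fredholm of index zero. Since $p_m,q_m>0$, we have $p_{km},q_{km}>1$ for $k\ge2$, so $\mathsf M_{km}$ is invertible. The matrix $\mathsf M_m$ has rank one, with kernel spanned by
$$
v\triangleq(-p_m,\,c_0^{m-1}).
$$
Let $v^*$ span the kernel of its transpose. Then $\operatorname{Ker}\mathcal L$ is spanned by $v\cos m\theta$ and $v\sin m\theta$, and the range of $\mathcal L$ is the $L^2$-orthogonal of $v^*\cos m\theta$ and $v^*\sin m\theta$. Finally,
$$
\partial_c\det\mathsf M_m=2mc_0\,(c_0p_m+c_0^{2m-1})\ne0 .
$$
The adjugate of $\mathsf M_m$ is a multiple of $v\,(v^*)^T$, so Jacobi's formula gives the transversality condition
\begin{equation}\label{trans}
v^*\cdot(\partial_c\mathsf M_m)\,v\ne0 .
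\end{equation}

\subsection{Proof of Proposition \ref{local}}
Let $Q$ be the orthogonal projection onto the span of $v^*\cos m\theta$ and $v^*\sin m\theta$. After a dilation and a rotation, a V-state as in (3) corresponds to
$$
h=t\,v\cos m\theta+g,\qquad t\ge0,\quad g\perp\operatorname{Ker}\mathcal L,
$$
with $t$, $g$ and $c-c_0$ small. By the implicit function theorem, the equation $(\mathrm{Id}-Q)F=0$ has a unique small solution $g=g(\Omega,c,t)$, for $t$ of either sign. It is analytic, with $g(\Omega,c,0)=0$ and $\partial_tg(\Omega_0,c_0,0)=0$. By uniqueness, it is the same for $l=1$ and $l=2$, and it is even in $\theta$. Therefore $F$ is odd, and
$$
QF=t\,f(\Omega,c,t)\,v^*\sin m\theta
$$
for a real analytic function $f$. At $(\Omega_0,c_0,0)$ we have $f=0$ and
$$
\partial_cf\;v^*\sin m\theta=Q\,\partial_c\mathcal L\,(v\cos m\theta),
$$
which is not zero by \eqref{trans}. So the nonradial solutions are exactly those with $t\ne0$ and $c=c(\Omega,t)$, for an analytic function $c$.

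Translation by $\pi/m$ changes $t$ into $-t$, so $c$ is even in $t$. Differentiating $F=0$ with respect to $t$ at $t=0$ shows that $\mathsf M_m$ is singular at $(\Omega,c(\Omega,0))$. Hence $c(\Omega,0)=\beta_m(\Omega)$.

Along this family, $h=t\,(v\cos m\theta+e)$, where $e$ is even and tends to $0$ in $C^2$ as $(\Omega,t)\to(\Omega_0,0)$. Since $e'$ vanishes at $0$ and $\pi/m$, we have $|e'|\le C\|e\|_{C^2}\sin m\theta$ between these points. For $t>0$ we deduce that $R_1'>0>R_2'$ on $]0,\pi/m[$. The domain is then $m$-lobed, and its ratio $b(D)$ equals
$$
\mathcal B(\Omega,t)\triangleq\frac{R_2(\pi/m)}{R_1(\pi/m)}\cdot
$$
This function is analytic, with $\mathcal B(\Omega,0)=\beta_m(\Omega)$ and $\partial_t\mathcal B(\Omega_0,0)=-c_0^{m-1}-c_0p_m<0$. Thus $(\Omega,t)\mapsto(\Omega,\mathcal B)$ is a local analytic diffeomorphism which maps $\{t>0\}$ onto $\{b<\beta_m(\Omega)\}$. Its inverse defines $D(\Omega,b)$, and the three assertions follow. \qed

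\subsection{Persistence of the lobes}
By Lemma \ref{equiv} and Proposition \ref{local}, the curves of \cite{DHMV} start with $m$-lobed V-states. The next statement adapts the nodal argument of \cite{HMW} and shows that the Main theorem applies to their continuations.

\begin{proposition}\label{persist}
Consider a connected set, in $\RR\times C^2\times C^2$, of nonradial V-states $(\Omega,R_1,R_2)$, where $0<R_2<R_1$ are even and $\frac{2\pi}m$-periodic. If $R_1'\ge0\ge R_2'$ on $[0,\frac\pi m]$ for one of them, then the same holds for all of them.
\end{proposition}

\begin{proof}
The condition is closed, so it suffices to prove that it is open. When it holds, $\nu\triangleq\partial_\theta\chi_D$ is a nonzero nonnegative measure on the sector $S\triangleq\{0<\theta<\pi/m\}$. By symmetry, for $z\in S\cap\overline D$,
$$
-\partial_\theta\Psi(z)=\frac1{4\pi}\int_S\log\Big(1+\frac{4\im z^m\,\im w^m}{|z^m-w^m|^2}\Big)d\nu(w)\ \ge\ \kappa\sin m\theta
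$$
for some $\kappa>0$. On $\partial D_j$ we have $R_j'\,\partial_r\Psi=-\partial_\theta\Psi$, and $\partial_r\Psi$ is bounded there. Hence $R_1'$ and $-R_2'$ are bounded below on $[0,\pi/m]$ by a positive multiple of $\sin m\theta$. This property is stable under small even $\frac{2\pi}{m}$-periodic perturbations in $C^2$.
\end{proof}

\section{Proof of the Main theorem}\label{S5}

\begin{proof}
{\bf(1)} After normalizing $D$, Proposition \ref{key} gives $p>0$ and $pq>b^{2m}$. The conclusion follows from Lemma \ref{equiv}.

\smallskip
{\bf(2)} If $D\subset\An_b$ is an $m$-lobed V-state, then $\Omega\in I_m$ and $b\le b(D)<\beta_m(\Omega)$, by (1) and Lemma \ref{equiv}. The same lemma yields the stated conditions on $(\Omega,b)$. Conversely, these conditions mean that $\Omega\in I_m$ and $b<\beta_m(\Omega)$. We apply Proposition \ref{local} with $\Omega_0=\Omega$ and choose $b'\in]b,\beta_m(\Omega)[$ close to $\beta_m(\Omega)$. A dilate of $D(\Omega,b')$ is then an $m$-lobed V-state contained in $\An_b$.

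\smallskip
{\bf(3)} Let $\Omega_0\in I_m$. We claim that, after shrinking $\mathcal V$, every $m$-lobed V-state $D$ with $(\Omega,b(D))\in\mathcal V$ coincides with $D(\Omega,b(D))$ up to rotation and dilation. Otherwise there would be normalized counterexamples $D^n$ with $(\Omega_n,b(D^n))\to(\Omega_0,\beta_m(\Omega_0))$. By Lemma \ref{compact}, their boundaries would be polar graphs converging in $C^1$ to those of the annulus. This contradicts Proposition \ref{local}-(3).

Now take $\Omega_0=\frac{1-b_m^2}4=\Omega_m^\pm(b_m)$, so that $\beta_m(\Omega_0)=b_m$. The set
$$
\mathcal T_\delta\triangleq\big\{(\Omega,b):\ b_m-\delta<b<b_m,\ \ \Omega_m^-(b)<\Omega<\Omega_m^+(b)\big\}
$$
shrinks to the point $(\Omega_0,b_m)$ as $\delta\to0$. For small $\delta$ its closure lies in $\mathcal V$. By Lemma \ref{equiv}, $b<\beta_m(\Omega)$ on $\mathcal T_\delta$, while $b=\beta_m(\Omega)$ when $\Omega=\Omega_m^\pm(b)$. Existence, analyticity and the limits at the endpoints follow from Proposition \ref{local}, and uniqueness follows from the claim.
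\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $\alpha\in]0,1[$. Part (2) of the main theorem of \cite{HM} concerns $m$-fold V-states that are symmetric about the real axis and whose exterior conformal mappings have leading coefficients $1$ and $b_m$. It states that such a V-state is $\An_{b_m}$ if these mappings are close enough to $w$ and $b_mw$ in $C^{1+\alpha}$ of the unit circle and $\Omega$ is close enough to $\frac{1-b_m^2}4$.

By the Main theorem, an $m$-lobed V-state contained in $\An_{b_m-\delta}$ is, for small $\delta$ and up to rotation and dilation, one of the $D(\Omega,b)$ with $(\Omega,b)\in\mathcal T_{2\delta}$. As $\delta\to0$ the boundaries of these domains converge in $C^2$ to those of $\An_{b_m}$. Their conformal mappings then converge in $C^{1+\alpha}$, by Rad\'o's theorem and the Kellogg--Warschawski estimates \cite[Chapters 2 and 3]{Po}. For small $\delta$, the quoted theorem thus shows, after a dilation, that the continuous function $\gamma(D(\Omega,b))$ omits the value $b_m$ on the connected set $\mathcal T_{2\delta}$. This function tends to $b<b_m$ as $\Omega\to\Omega_m^\pm(b)$, so it is everywhere smaller than $b_m$.
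\end{proof}

\end{document}
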